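\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\PL}{\mathbf{PL}}
\newcommand{\BD}{\mathbf{BD}}
\newcommand{\Convex}{\mathsf{Convex}}
\newcommand{\Opens}{\mathcal{O}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Up}{{\Uparrow}}
\DeclareMathOperator{\Logic}{Logic}
\DeclareMathOperator{\Subo}{Sub_o}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Relint}{Relint}
\DeclareMathOperator{\depth}{depth}

\title{A Short Proof of the Axiomatisation of\\ the Logic of Convex Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adam-Day, Bezhanishvili, Gabelaia and Marra proved that two Jankov-Fine formulas axiomatise the intermediate logic $\PL$ of convex polyhedra, and that adding the axiom of bounded depth $n$ gives the logic of convex polyhedra of dimension at most $n$. We give a short, elementary proof of both results. Soundness is checked directly on triangulations. For completeness, we map an infinite prism onto a given finite frame by a single induction, which places maps end to end and then takes a cone. The finite model property of $\PL$, which the original proof obtains from the theory of canonical formulas, is also proved directly.
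\end{abstract}

\section{Introduction}

In polyhedral semantics, due to Bezhanishvili, Marra, McNeill and Pedrini \cite{BMMP}, an intuitionistic formula denotes an open subpolyhedron of a compact polyhedron. The formulas valid in all polyhedra are the theorems of intuitionistic logic $\IPC$. Those valid in all polyhedra of dimension at most $n$ form the logic $\BD_n$ of bounded depth. The modal logic of polygons in the plane was determined in \cite{GGJKM}, and the logics of arbitrary classes of polyhedra are studied in \cite{Thesis,Nerve}. Dekker \cite{Dekker} showed that the logic of a piecewise-linear manifold depends only on its dimension.

The convex case was settled by Adam-Day, Bezhanishvili, Gabelaia and Marra \cite{ABGM}. The logic of convex polyhedra is the logic $\PL$ which forbids the three-fork and the Scott frame (Theorem~\ref{thm:main}), and in dimension at most $n$ it is $\PL+\BD_n$ (Theorem~\ref{thm:main-n}). Their soundness proof uses topological dimension theory and a polyhedral form of the Jankov-Fine theorem. Their completeness proof unravels a frame into a `sawed tree', draws it in the plane, uses the drawing to embed the nerve of the tree as a simplicial complex, and fills this out to a convex body. For the finite model property they appeal to a theorem of Zakharyaschev \cite{Zak} on canonical formulas.

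The present paper gives a proof which needs none of these tools. We map the prism $(\text{simplex})\times\R$ to a frame, and require the map to be constant towards each end. Two such maps with matching ends can be joined. Moreover, the cone on such a map is again such a map, one dimension higher, and its apex supplies a new root. These two operations realise every finite rooted $\PL$ frame (Lemma~\ref{lem:strips}). On the logical side, one lemma about the canonical model (Lemma~\ref{lem:fork}) produces finite countermodels of the required shape. From the literature we use only the canonical model, the defining properties of the axioms, the fact that the semantics is well defined, and textbook facts about polyhedra.

Several ideas are borrowed. The frame condition of Definition~\ref{def:linked} restates the description of $\PL$ frames in \cite{ABGM}. Our induction is a geometric counterpart of the one in that paper which sets smaller sawed trees side by side above a new root. In dimension two it gives a fan of rays, as in the realisation of crown frames in \cite{GGJKM}. The selection of a finite submodel of the canonical model is a standard method \cite{CZ}. A condition close to Lemma~\ref{lem:fork} appears, for certain finite frames of sets, in recent work of Ji and Xiao \cite{JX}.

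Sections~\ref{sec:prelim} and~\ref{sec:semantics} fix the background, and Section~\ref{sec:main} states the results. Soundness is proved in Section~\ref{sec:sound} and completeness in Section~\ref{sec:complete}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Posets as Kripke frames}

A \emph{frame} is a poset $F$, and it is \emph{rooted} if it has a least element. Write $\up x=\{y\mid y\geq x\}$ and $\Up x=\{y\mid y>x\}$. Maximal elements are called \emph{tops}. A point $x$ is a \emph{fork} if $\Up x$ consists of exactly two tops. The \emph{height} of a finite frame is the size of its longest chain minus one, and $\depth(x)$ is the height of $\up x$.

We give $F$ the topology whose open sets are the upsets. Then $F$ is connected if and only if any two points are joined by a \emph{walk}: a finite sequence in which consecutive terms are comparable. The empty frame counts as connected.

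The logic of the finite frames of height at most $n$ is denoted by $\BD_n$. It contains the formula $\beta_n$, where $\beta_0=q_0\vee\neg q_0$ and $\beta_k=q_k\vee(q_k\to\beta_{k-1})$ \cite[Proposition~2.38]{CZ}.

\subsection{Jankov-Fine formulas}

A \emph{p-morphism} is a map $h$ between frames with $h[\up x]=\up h(x)$ for all $x$. Each finite rooted frame $Q$ has a \emph{Jankov-Fine formula} $\chi(Q)$, with the following property \cite[\S9.4]{CZ}: a finite frame $F$ refutes $\chi(Q)$ if and only if there is a p-morphism from an upset of $F$ onto $Q$. In particular, $Q$ refutes $\chi(Q)$.

\subsection{Polyhedra and triangulations}

A \emph{convex polyhedron}, or polytope, is the convex hull of a finite subset of some $\R^m$. A \emph{polyhedron} is a finite union of polytopes. A set is \emph{semilinear} if it is a finite union of sets each defined by finitely many strict or weak affine inequalities. Semilinear sets are closed under Boolean operations. A map to a finite frame is \emph{semilinear} if its fibres are.

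The polyhedra are exactly the compact semilinear sets. Indeed, polytopes are the bounded intersections of finitely many closed half-spaces \cite[Theorem~1.1]{Ziegler}, and the closure of a non-empty set defined by affine inequalities is obtained by making them all weak.

A \emph{triangulation} of $P$ is a finite simplicial complex $\Sigma$ with union $P$. We regard it as a frame, whose points are the non-empty simplices ordered by inclusion. Its height is the dimension of $P$. Each $p\in P$ lies in the relative interior of exactly one simplex $c(p)\in\Sigma$, its \emph{carrier}. By the Triangulation Lemma \cite[Theorem~2.11 and Addendum~2.12]{RS}, given finitely many polyhedra contained in $P$, there is a triangulation of $P$ in which each of them is a union of simplices.

\section{Polyhedral semantics}\label{sec:semantics}

Let $\Opens(X)$ be the Heyting algebra of open sets of a space $X$. For a polyhedron $P$, the sets $P\setminus R$, with $R\subseteq P$ a polyhedron, form a Heyting subalgebra $\Subo P$ of $\Opens(P)$ \cite[\S3]{BMMP}. A formula is \emph{valid} in $P$ if it is valid in this algebra. We write $\Logic(-)$ for the set of formulas valid in a frame, a polyhedron, or a class of these.

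A map $f\colon X\to Y$ is \emph{interior} if it is continuous and open. Inverse image along such a map commutes with the interior operator, so $f^{-1}\colon\Opens(Y)\to\Opens(X)$ is a Heyting homomorphism. When $Y$ is a frame, $f$ is interior if and only if the following holds at each $p\in X$:
\begin{equation}\label{eq:local}
\text{$f$ maps every sufficiently small open neighbourhood of $p$ onto $\up f(p)$.}\tag{$*$}
\end{equation}
For example, the carrier map $c\colon P\to\Sigma$ of a triangulation is interior. A small neighbourhood of $p$ meets only the simplices containing $p$, which are the members of $\up c(p)$, and it meets the relative interior of each of them.

Validity is transferred in the two directions by the following standard observations (cf.\ \cite{BMMP,ABGM}).

\begin{lemma}\label{lem:triangulations}
A formula which is valid in every triangulation of $P$ is valid in $P$.
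\end{lemma}

\begin{proof}
By the Triangulation Lemma, any finitely many members of $\Subo P$ are inverse images under $c$ of upsets of a single triangulation. Now use that $c^{-1}$ is a homomorphism.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $O$ be an open subset of a polyhedron $P$, and let $f$ be a semilinear interior map from $O$ onto a finite frame $F$. Then $\Logic(P)\subseteq\Logic(F)$.
\end{lemma}

\begin{proof}
For an upset $U$ of $F$, the set $P\setminus f^{-1}[U]$ is compact and semilinear, so $f^{-1}[U]\in\Subo P$. Hence any valuation on $F$ pulls back to a valuation on $P$. Both $f^{-1}$ and intersection with $O$ are homomorphisms into $\Opens(O)$. So if a formula has value $U$ in $F$ and value $W$ in $P$, then $W\cap O=f^{-1}[U]$. As $f$ is onto, $W=P$ implies $U=F$.
\end{proof}

\section{The logic of convex polyhedra}\label{sec:main}

Let $Q_1$ be the \emph{three-fork}, consisting of a root below three tops. Let $Q_2$ be the \emph{Scott frame}, consisting of a root below a chain $a_1<a_2$ and a point $b$ incomparable with $a_1$ and $a_2$. Put
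\[
\PL=\IPC+\chi(Q_1)+\chi(Q_2),\qquad \PL_n=\PL+\BD_n .
\]
Write $\Convex$ for the class of convex polyhedra, and $\Convex_n$ for those of dimension at most $n$. These are the results of \cite{ABGM} to be proved.

\begin{theorem}\label{thm:main}
$\Logic(\Convex)=\PL$.
\end{theorem}

\begin{theorem}\label{thm:main-n}
For every $n\geq0$ and every convex polyhedron $P$ of dimension $n$, we have $\Logic(\Convex_n)=\Logic(P)=\PL_n$.
\end{theorem}

Both directions of the proof pass through one class of frames.

\begin{definition}\label{def:linked}
A finite frame is \emph{linked} if, for each of its points $x$, the set $\Up x$ is connected or has at most two elements.
\end{definition}

The work is divided among three statements, the last two of which make up completeness.

\begin{theorem}[Soundness]\label{thm:sound}
$\PL_n\subseteq\Logic(P)$ for every $P\in\Convex_n$.
\end{theorem}

\begin{theorem}[Finite countermodels]\label{thm:fmp}
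Every $\varphi\notin\PL$ is refuted in a finite rooted linked frame. If $\varphi\notin\PL_n$, the frame can be chosen of height at most $n$.
\end{theorem}

\begin{theorem}[Realisation]\label{thm:real}
If $F$ is a finite rooted linked frame of height at most $n$, and $P$ is a polyhedron of dimension $n$, then $\Logic(P)\subseteq\Logic(F)$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:main-n}]
For $P$ convex of dimension $n$, the three statements give
\[
\PL_n\subseteq\Logic(\Convex_n)\subseteq\Logic(P)\subseteq\PL_n .
\]
In particular $\PL$ is valid in every convex polyhedron. Conversely, any $\varphi\notin\PL$ is refuted in a finite rooted linked frame, of height $n$ say, and therefore in an $n$-simplex.
\end{proof}

\section{Soundness}\label{sec:sound}

\begin{lemma}\label{lem:linked-valid}
Every linked frame validates $\PL$.
\end{lemma}

\begin{proof}
Suppose that $h$ is a p-morphism from an upset of a linked frame onto $Q\in\{Q_1,Q_2\}$. Take $x$ maximal among the points sent to the root. Then $h$ maps $\Up x$ continuously onto $Q$ minus its root, which is disconnected and has three elements. So $\Up x$ is disconnected and has at least three elements, a contradiction.
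\end{proof}

\begin{lemma}\label{lem:tri-linked}
Every triangulation $\Sigma$ of a convex polyhedron $P$ is linked.
\end{lemma}

\begin{proof}
Let $d$ be the dimension of $P$, and work inside its affine hull, identified with $\R^d$. Take $\sigma\in\Sigma$ and $p\in\Relint\sigma$, and let $A=\Aff\sigma$ be the affine hull of $\sigma$.

If $\dim\sigma=d$, then $\Up\sigma$ is empty. If $\dim\sigma=d-1$, each member of $\Up\sigma$ is a $d$-simplex which, near $p$, fills one side of the hyperplane $A$. Distinct simplices have disjoint relative interiors, so there are at most two of these.

Now let $\dim\sigma\leq d-2$. Let $C$ be the intersection of $P$ with an open ball about $p$, so small that $c[C]=\up\sigma$. Since $\tau\cap A=\sigma$ for every $\tau\in\up\sigma$, we have $c[C\setminus A]=\Up\sigma$. It therefore suffices to show that $C\setminus A$ is connected. Take $a,b\in C\setminus A$. The convex set $C$ has non-empty interior, while $\Aff(A\cup\{a\})$ and $\Aff(A\cup\{b\})$ have dimension less than $d$. Choose $e\in C$ outside both subspaces. The segments $[a,e]$ and $[e,b]$ then lie in $C\setminus A$.
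\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Each triangulation of $P$ has height at most $n$, and validates $\PL$ by Lemmas~\ref{lem:linked-valid} and~\ref{lem:tri-linked}. So it validates $\PL_n$, and Lemma~\ref{lem:triangulations} applies.
\end{proof}

\section{Completeness}\label{sec:complete}

\subsection{Finite countermodels}

Let $L$ be $\PL$ or $\PL_n$, and let $\varphi\notin L$. In this subsection we work in the language with only the variables of $\varphi$. Let $X$ be the canonical model of $L$ in this language \cite[\S5.1]{CZ}. Its points are the consistent prime theories containing the theorems of $L$, ordered by inclusion. A point forces exactly the formulas which belong to it, and some point $x_0$ omits $\varphi$.

By Zorn's Lemma, a point omitting a formula lies below a point which is maximal among those omitting it. In particular, every point lies below a top.

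Two points with the same variables and the same strict upset are equal, by induction on formulas. Hence $X$ has finitely many tops, and consequently finitely many forks. Also, for any set of tops, some Boolean combination of the variables belongs to those tops and to no other top.

\begin{lemma}\label{lem:fork}
Suppose that $x\in X$ lies below a top containing $\alpha$ and below a top omitting $\alpha$. Then there is a fork $y\geq x$ such that exactly one of the two tops above $y$ contains $\alpha$.
\end{lemma}

\begin{proof}
The point $x$ omits $\neg\alpha\vee\neg\neg\alpha$. Let $y\geq x$ be maximal among the points omitting this formula. Then $\Up y$ is the disjoint union of the upsets
\[
U=\{z\geq y\mid\neg\neg\alpha\in z\},\qquad V=\{z\geq y\mid\neg\alpha\in z\}.
\]
Both are non-empty, since $y$ omits $\neg\alpha$ and $\neg\neg\alpha$. It suffices to show that each is a singleton.

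Suppose that $U$ has two points, and choose a formula $\psi$ belonging to just one of them. Let $U'=\{z\in U\mid\psi\vee\neg\psi\in z\}$. This upset contains every top in $U$. We define a map $h$ from $\up y$ onto $Q\in\{Q_1,Q_2\}$, sending $y$ to the root.
\begin{itemize}
\item If $U'=U$, then $\psi$ and $\neg\psi$ split $U$ into two non-empty upsets. Send these two sets and $V$ to the three tops of $Q_1$.
\item If $U'\neq U$, send $U\setminus U'$, $U'$ and $V$ to the points $a_1$, $a_2$ and $b$ of $Q_2$.
\end{itemize}
In either case $h$ is a p-morphism, and the inverse image of each upset of $Q$ is defined in $\up y$ by a formula. Take a valuation $v$ refuting $\chi(Q)$ in $Q$, and substitute for each variable $q$ of $\chi(Q)$ a formula defining $h^{-1}[v(q)]$. The resulting instance of $\chi(Q)$ fails at $y$, although it belongs to $L$. This is a contradiction. The same argument applies with $U$ and $V$ exchanged.
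\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fmp}]
Select points of $X$ as follows, starting with $x_0$. For each selected $x$, and each subformula $\psi\to\theta$ of $\varphi$ such that $x$ omits both $\psi\to\theta$ and $\psi$, select one $z\geq x$ containing $\psi$ and omitting $\theta$. As $z$ contains more subformulas of $\varphi$ than $x$ does, only finitely many points are selected. Let $F$ consist of these, together with all tops and forks of $X$ above $x_0$. With the order and valuation of $X$, this is a finite model with root $x_0$.

If $x\in F$ omits a subformula $\psi\to\theta$ of $\varphi$, then some $z\geq x$ in $F$ contains $\psi$ and omits $\theta$. Indeed, if $x$ is a top or a fork of $X$, then every point above it is in $F$; otherwise $z$ is $x$ itself or a selected point. By induction, the subformulas of $\varphi$ forced at a point of $F$ are those belonging to it. So $F$ refutes $\varphi$.

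To see that $F$ is linked, suppose that the strict upset of $x$ in $F$ is the union of two disjoint non-empty upsets $W$ and $W'$ of $F$. Each contains a top of $X$. Choose $\alpha$ belonging to the tops in $W$ and to no other top. Lemma~\ref{lem:fork} gives a fork $y\geq x$, necessarily in $F$, with one top in $W$ and the other in $W'$. Then $y$ lies in neither $W$ nor $W'$. So $y=x$, and $\Up x$ has two elements.

Finally, let $L=\PL_n$, and suppose that there is a chain $z_0>\dots>z_{n+1}$ in $X$. For $k\leq n$, substitute for $q_k$ a formula in $z_k\setminus z_{k+1}$. By induction on $k$, the resulting instance of $\beta_k$ fails at $z_{k+1}$. This contradicts $\beta_n\in L$, so $F$ has height at most $n$.
\end{proof}

\subsection{Strips}

Fix a finite frame $F$. Write $\|y\|=\sum_i|y_i|$, and for $n\geq1$ let
\[
D_n=\{(y,u)\in\R^{n-1}\times\R\mid y_i\geq0\text{ for all }i,\ \|y\|\leq1\}.
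\]
Thus $D_n$ is the product of an $(n-1)$-simplex with a line, and $D_1=\R$.

\begin{definition}
Let $s$ and $t$ be tops of $F$. An \emph{$n$-strip from $s$ to $t$} is a semilinear interior map $f\colon D_n\to F$ such that, for some \emph{bound} $K>0$, we have $f(y,u)=s$ whenever $u<-K$, and $f(y,u)=t$ whenever $u>K$.
\end{definition}

Strips can be \emph{concatenated}. Let $f$ and $g$ be $n$-strips from $s$ to $t$ and from $t$ to $t'$, with a common bound $K$. Define
\[
h(y,u)=\begin{cases}f(y,u)&\text{if }u<2K,\\ g(y,u-3K)&\text{if }u>K.\end{cases}
\]
The two clauses apply on open sets, and both give $t$ on the overlap. So $h$ is an $n$-strip from $s$ to $t'$. Its image is the union of the images of $f$ and $g$, and it agrees with $f$ at the origin $\mathbf0$.

The second operation is a cone; see Figure~\ref{fig:cone}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (-4,0)--(4,0) node[right] {$y=0$};
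\draw (-4,1.6)--(4,1.6) node[right] {$y=1$};
\draw[thick] (-1.4,1.6)--(0,0)--(1.4,1.6);
\fill (0,0) circle (1.6pt) node[below] {$x$};
\fill (-1.4,1.6) circle (1.2pt) node[above] {$x_1$};
\fill (1.4,1.6) circle (1.2pt) node[above] {$x_2$};
\node at (-2.5,0.8) {$s$};
\node at (0,1.05) {$t_1$};
\node at (2.5,0.8) {$t$};
\end{tikzpicture}
\caption{The upper line is a $1$-strip with successive values $s,x_1,t_1,x_2,t$, where $x_1<s,t_1$ and $x_2<t_1,t$. Its cone is a $2$-strip from $s$ to $t$.}
\label{fig:cone}
\end{figure}

\begin{lemma}\label{lem:cone}
If there is an $n$-strip $g$ from $s$ to $t$ with image $\Up x$, then there is an $(n+1)$-strip $f$ from $s$ to $t$ with image $\up x$ and $f(\mathbf0)=x$.
\end{lemma}

\begin{proof}
For $(y,u)\in D_{n+1}$, write $y'=(y_2,\dots,y_n)$ and put
\[
f(y,u)=g\left(\frac{y'}{\|y\|},\frac{u}{\|y\|}\right)\ \text{ if }y\neq0,
\qquad
f(0,u)=\begin{cases}s&\text{if }u<0,\\ x&\text{if }u=0,\\ t&\text{if }u>0.\end{cases}
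\]
The function $\|y\|$ is linear on $D_{n+1}$. Multiplying by it turns the inequalities defining the fibres of $g$ into linear inequalities in $(y,u)$, so $f$ is semilinear. We check \eqref{eq:local} at each point.

The map $(y,u)\mapsto(\|y\|,\,y'/\|y\|,\,u/\|y\|)$ is a homeomorphism from the open subset $\{y\neq0\}$ of $D_{n+1}$ onto $(0,1]\times D_n$. It identifies $f$ with the projection to $D_n$ followed by $g$. So on this subset $f$ is interior, with image $\Up x$. The whole image of $f$ is therefore $\up x$.

Let $K$ be a bound for $g$. Then $f$ is constantly $s$ on the open set $\{u<-K\|y\|\}$, and constantly $t$ on the open set $\{u>K\|y\|\}$. This gives \eqref{eq:local} at the points $(0,u)$ with $u\neq0$. As $\|y\|\leq1$, it also shows that $K$ is a bound for $f$.

The origin remains. We have $f(\lambda p)=f(p)$ for all $p\in D_{n+1}$ and $0<\lambda\leq1$. So every neighbourhood of $\mathbf0$ is mapped onto the whole image $\up x=\up f(\mathbf0)$.
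\end{proof}

\subsection{Geometric realisation}

\begin{lemma}\label{lem:strips}
Let $F$ be linked, let $n\geq1$, and let $x\in F$ have depth at most $n$. For all tops $s,t\geq x$, there is an $n$-strip $f$ from $s$ to $t$ with image $\up x$ and $f(\mathbf0)=x$.
\end{lemma}

\begin{proof}
We use induction on $n$. Suppose first that $\depth(x)\leq1$, which covers the case $n=1$. Then $\Up x$ is an antichain, so it has at most two elements because $F$ is linked. Thus $\up x=\{x,a,b\}$ for tops $a$ and $b$, where the three points need not be distinct. Send $(y,u)$ to $a$, $x$ or $b$ according as $u$ is negative, zero or positive. This is a suitable strip from $a$ to $b$, and its mirror image is one from $b$ to $a$. Concatenating the two, in either order, gives suitable strips from $a$ to $a$ and from $b$ to $b$.

Now suppose that $\depth(x)\geq2$. Then $\Up x$ is connected, because $F$ is linked and $\Up x$ contains a two-element chain. Take a walk $s=z_0,z_1,\dots,z_m=t$ in $\Up x$ which visits every point of $\Up x$. Choose tops $t_i\geq z_i$, so that $t_0=s$ and $t_m=t$. For $1\leq i\leq m$, let $x_i$ be the smaller of $z_{i-1}$ and $z_i$. Then $x_i$ has depth at most $n-1$ and lies below both $t_{i-1}$ and $t_i$. By the induction hypothesis there is an $(n-1)$-strip from $t_{i-1}$ to $t_i$ with image $\up x_i$. The concatenation of these runs from $s$ to $t$ and has image $\bigcup_i\up x_i=\Up x$. Apply Lemma~\ref{lem:cone}.
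\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
If $n=0$, then $F$ is a point, and we apply Lemma~\ref{lem:transfer} to the constant map. Otherwise, Lemma~\ref{lem:strips} gives an $n$-strip $f$ sending $\mathbf0$ to the root of $F$.

Let $\sigma$ be an $n$-simplex in a triangulation of $P$. It is a top, so $\Relint\sigma=c^{-1}[\{\sigma\}]$ is open in $P$. Choose affine coordinates $(y,u)$ on $\Aff\sigma$ such that $O=\{\|y\|<1,\ |u|<1\}$ lies in $\Relint\sigma$. Then $O$ is open in $P$. The folding map
\[
O\to D_n,\qquad (y,u)\mapsto(|y_1|,\dots,|y_{n-1}|,u)
\]
is continuous, open, and linear on each orthant. Its composite with $f$ is therefore a semilinear interior map $O\to F$. The image is an upset containing the root, so it is all of $F$. Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\section{Conclusion}

Convexity was used only in Lemma~\ref{lem:tri-linked}. Theorems~\ref{thm:fmp} and~\ref{thm:real} give $\Logic(P)\subseteq\PL_n$ for every polyhedron $P$ of dimension $n$. This is the main step in the further result of \cite{ABGM} that $\PL_n$ is the largest logic of height $n$ determined by a class of polyhedra. The same argument gives $\Logic(P)=\PL_n$ for any $n$-dimensional polyhedron all of whose triangulations are linked.

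\end{document}
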